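\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{obs}{Observation}
\newtheorem{remark}{Remark}

\title{{\bf Competitive job markets of any size can lack \\ von Neumann-Morgenstern stable sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that neither large numbers nor perfect competition guarantees that a von Neumann-Morgenstern (vNM) stable set exists, under the classical definition. We give one table of surpluses for a job market with twelve sectors, in which no firm needs more than three workers. Take any population with at least as many firms as workers in each sector, and change the surplus of each productive team of individuals by at most $1/5$. The resulting economy has a competitive equilibrium but no vNM stable set. So existence fails on an open set of economies whose width does not shrink as the market grows. With identical agents and an excess of firms, the core is a single point. The same table gives an exchange economy with a unique competitive payoff, none of whose replicas has a vNM stable set.
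\end{abstract}

\section{Introduction}

In a large labor market, most firms and workers have close substitutes. Competition then determines wages, and the core shrinks to the competitive payoffs \citep{DS63}. The stable sets of \citet{vNM44} describe something that the core leaves out: agents on one side of a market may stop competing and bargain as a cartel. This is one of the main insights of the theory, as \citet{Aumann85} explains.

In this paper, we ask whether such markets have a vNM stable set at all. General cooperative games need not have one \citep{Lucas69,LR82}, and \citet{SS69} turned Lucas's game into a market. But that market has ten traders and a large core. For thick markets, the known results are positive. \citet{Shapley59} constructs stable sets for glove markets of every size. \citet{NR13} prove existence in every one-to-one market. \citet{Hart74} obtains stable sets of non-atomic markets from the finite market played by the cartels, and \citet{EHMS96} identify non-atomic glove markets whose core is a stable set. One may therefore hope that non-existence is a problem of small numbers, which disappears under competition.

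Our main result shows that it does not. We work in the job-matching model of \citet{KC82}. There are twelve sectors, and each is an ordinary one-to-one market with at least as many firms as workers. In addition, a firm can run a {\sl project} that employs three workers from specified sectors. Every project makes a loss at competitive wages. So projects are never run in equilibrium, and a competitive equilibrium always exists. We prove that the economy has no vNM stable set.

The conclusion holds for all numbers of agents. Agents in a sector need not be identical: the surplus of each productive team of individuals may be anywhere in an interval of fixed length. No symmetry or regularity is assumed of the stable set. If agents in a sector are identical and firms are in excess supply, the core is the single point at which every worker earns her marginal product and every firm earns nothing. To our knowledge, this is the first market shown to have no stable set in any of its replicas.

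Our starting point is \citet{KM26}. They prove that a job market with a unique efficient matching has a vNM stable set, for a domination relation in which the dominating team must actually be formed. They point out that this departs from the classical definition. Our result shows that the departure is essential, even in large competitive markets. Almost every economy in our class satisfies their hypothesis, and none has a classical stable set (Remark \ref{rem:km}).

The proof ends with a cycle of length three, an idea we take from \citet{Lucas69}. Lucas reaches his cycle by removing the imputations dominated by a five-dimensional core. A one-point core dominates too little for this approach. Instead, we show that a stable set must contain many imputations far from the core. In particular, for every sector it contains a {\sl cartel outcome}, in which the firms pay nothing to their workers. Projects become profitable at cartel wages, and they make a cartel in one sector force a cartel in another. The cycle runs through these cartels.

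Two steps of this argument adapt known ideas. Splitting a stable set by sectors resembles the composition theory of \citet[Chapter IX]{vNM44}, although projects prevent our game from being a composition. Within a sector, we use a lattice structure that \citet{NR13} establish for all stable sets of assignment games. Related descriptions of stable sets as arcs between the two sides' extreme outcomes appear in \citet{Shapley59} and \citet{Bednay14}. We prove the versions we need. The only result we use without proof is the non-emptiness of the core of an assignment game.

Sections \ref{sec:model} and \ref{sec:vnm} contain the model and the solution concept. Section \ref{sec:main} states the theorem and its consequences. Section \ref{sec:structure} describes what a stable set would have to look like, and Section \ref{sec:conc} lists questions we leave open. The theorem is proved in Appendix \ref{app:main}, and the supporting results in Appendix \ref{app:omit}.

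\section{Model}
\label{sec:model}

There is a finite set of firms $F$ and a finite set of workers $W$. Let $N:=F\cup W$. Firm $f$ produces the {\bf surplus} $V_f(S)\in\mathbb{R}$ when it employs $S\subseteq W$, where $V_f(\emptyset)=0$. Surplus is net of costs, so it may be negative. Utility is transferable. An {\bf economy} is a triple $(F,W,\{V_f\}_{f\in F})$.

A {\bf team} is a set $Q=\{f\}\cup S$, where $f$ is a firm and $S$ is a non-empty set of workers. We write $V(Q):=V_f(S)$. A {\bf matching} is a possibly empty collection of pairwise disjoint teams. The {\bf worth} $v(T)$ of a coalition $T\subseteq N$ is the largest total surplus of a matching whose teams lie in $T$. A matching is {\bf efficient} if its total surplus is $v(N)$.

For a payoff vector $x$, we write $x(T):=\sum_{i\in T}x_i$. An {\bf imputation} is a vector $x\in\mathbb{R}^N_+$ with $x(N)=v(N)$.

\section{The core, domination, and vNM stable sets}
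\label{sec:vnm}

\subsection{The core}

The {\bf core} is the set of imputations $x$ with $x(T)\ge v(T)$ for all $T\subseteq N$. It is enough to check $x(Q)\ge V(Q)$ for all teams $Q$. In this model, core imputations are the payoffs of competitive equilibria, with $x_w$ the wage of worker $w$ net of her cost of working.

\subsection{The domination relation}

It is convenient to let the dominated vector have any total.

\begin{defn}
An imputation $x$ {\bf dominates} $y\in\mathbb{R}^N_+$ {\bf via} a non-empty coalition $T$ if
\[
x_i>y_i\quad\forall~i\in T\qquad\text{and}\qquad x(T)\le v(T).
\]
We write $x\rightarrow y$ if this holds for some $T$.
\end{defn}

For a team $Q$, we write $x\xrightarrow{Q}y$ if $x_i>y_i$ for all $i\in Q$ and $x(Q)\le V(Q)$. This requires $V(Q)>y(Q)\ge 0$. Teams are the only coalitions that we have to consider.

\begin{obs}
\label{obs:team}
$x\rightarrow y$ if and only if $x\xrightarrow{Q}y$ for some team $Q$.
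\end{obs}

\noindent To see this, let $x$ dominate $y$ via $T$, and take a matching in $T$ with total surplus $v(T)$. It is non-empty because $v(T)\ge x(T)>0$. Its teams receive at most $x(T)\le v(T)$ in total, so one of them has $x(Q)\le V(Q)$. The converse holds because $V(Q)\le v(Q)$.

\subsection{vNM stable sets}

\begin{defn}
A set of imputations $\mathcal{V}$ is a {\bf vNM stable set} if it satisfies
\begin{itemize}
\item {\bf internal stability:} there are no $x,y\in\mathcal{V}$ with $x\rightarrow y$;
\item {\bf external stability:} for every imputation $y\notin\mathcal{V}$, there is $x\in\mathcal{V}$ with $x\rightarrow y$.
\end{itemize}
\end{defn}

Given $\mathcal{V}$, we say that a team $Q$ {\bf excludes} $y\in\mathbb{R}^N_+$ if $x\xrightarrow{Q}y$ for some $x\in\mathcal{V}$. This depends only on the coordinates of $y$ in $Q$. By Observation \ref{obs:team}, an imputation belongs to a vNM stable set $\mathcal{V}$ if and only if no team excludes it.

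\section{Non-existence of vNM stable sets}
\label{sec:main}

There are three {\bf industries}, indexed by $k\in\{1,2,3\}$. All such indices are read modulo $3$. Industry $k$ has four {\bf sectors}: $A_k$, $B_k$, $C_k$ and $D_k$. Every agent belongs to exactly one sector. Sector $s$ has workers $W_s$ and firms $F_s$, and $N_s:=W_s\cup F_s$. Its {\bf standard wage} is
\[
a_s:=\begin{cases}
10&\text{if } s=A_k\text{ or }s=B_k,\\
1&\text{if } s=C_k,\\
5&\text{if } s=D_k.
\end{cases}
\]
Table \ref{tab:main} lists the productive teams. A {\bf job} consists of a firm and a worker from the same sector. A {\bf project} consists of a firm and one worker from each of three sectors.

\begin{table}[!hbt]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
Team & Sector of the firm & Sectors of the workers & Surplus\\
\hline
Job in sector $s$ & $s$ & $s$ & $a_s$\\
Small project of industry $k$ & $C_k$ & $A_k,\ B_k,\ C_{k-1}$ & $3$\\
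Medium project of industry $k$ & $D_k$ & $A_k,\ B_k,\ C_k$ & $10$\\
Large project of industry $k$ & $A_j$ or $B_j$, $j\ne k$ & $A_k,\ B_k,\ D_k$ & $14$\\
\hline
\end{tabular}
\caption{Productive teams}
\label{tab:main}
\end{table}

\begin{defn}
An economy is {\bf cyclic} if
\begin{itemize}
\item[(a)] $1\le|W_s|\le|F_s|$ for every sector $s$;
\item[(b)] the surplus of every job and every project is within $1/5$ of its entry in Table \ref{tab:main};
\item[(c)] every other team has surplus at most $0$.
\end{itemize}
\end{defn}

Sectors may have any sizes, and these need not be comparable. Condition (b) applies to each team of individuals separately, so it allows bounded match-specific shocks. Giving firms free disposal of workers would not change $v$, and hence would not change any result below.

\begin{theorem}
\label{theo:main}
Every cyclic economy has a non-empty core and no vNM stable set.
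\end{theorem}

The proof is in Appendix \ref{app:main}. The first consequence concerns perfect competition.

\begin{corollary}
\label{cor:comp}
Suppose a cyclic economy has exactly the surpluses in Table \ref{tab:main}, and $|F_s|>|W_s|$ for every $s$. Then its core is the single imputation that pays $a_s$ to every worker of sector $s$ and zero to every firm. It has no vNM stable set.
\end{corollary}

\begin{proof}
The stated vector pays every team at least its surplus, and its total is attained by giving every worker a job. So it is in the core. Now let $x$ be any core imputation. Every sector receives at least $|W_s|a_s$, and hence exactly this amount. It is used up by any $|W_s|$ disjoint jobs of the sector. Each firm can be left out of such a collection, so each firm gets zero. Then each worker gets at least $a_s$, and hence exactly $a_s$. The last claim is Theorem \ref{theo:main}.
\end{proof}

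\noindent{\sc Replicas of an exchange economy.} The result does not depend on labor being indivisible. Consider $24$ divisible goods, one for the workers and one for the firms of each sector. Read each kind of team $q$ in Table \ref{tab:main} as an activity. It uses one unit of the good of each member and yields the listed surplus $V(q)$. Every trader has utility $g(z)$ plus money, where
\[
g(z):=\max\Big\{\sum_q\lambda_qV(q):\ \lambda\ge0,\ \sum_{q\ni\tau}\lambda_q\le z_\tau\text{ for every good }\tau\Big\}.
\]
Let $\mathcal{E}_r$ be the economy in which every trader owns one unit of one good, each worker good has $r$ owners, and each firm good has $2r$ owners. It is the $r$-fold replica of $\mathcal{E}_1$. Since $g$ is concave and homogeneous of degree one, a coalition $T$ with total endowment $z(T)$ has worth $g(z(T))$. This is a market game in the sense of \citet{SS69}.

\begin{corollary}
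\label{cor:exchange}
For every $r\ge1$, the core of $\mathcal{E}_r$ is a single point and $\mathcal{E}_r$ has no vNM stable set.
\end{corollary}

\begin{proof}
Compare $\mathcal{E}_r$ with the economy of Corollary \ref{cor:comp} that has the same agents. Price the worker goods at $a_s$ and the firm goods at zero. No activity is profitable at these prices. So the two games have the same imputations, and the vector in Corollary \ref{cor:comp} is in the core of $\mathcal{E}_r$. It is the only such vector because $g(z(T))\ge v(T)$ for all $T$.

We show that the two games also have the same domination relation. One direction again follows from $g(z(T))\ge v(T)$. For the other, let $x$ dominate $y$ via $T$ in $\mathcal{E}_r$. Let $\lambda$ attain $g(z(T))$. It is non-zero because $x(T)>0$. For each good $\tau$ owned in $T$, let $p_\tau$ be the lowest payoff under $x$ among its owners in $T$. Then
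\[
\sum_{q:\lambda_q>0}\lambda_q\sum_{\tau\in q}p_\tau\ \le\ x(T)\ \le\ \sum_{q:\lambda_q>0}\lambda_qV(q).
\]
Hence $\sum_{\tau\in q}p_\tau\le V(q)$ for some $q$ with $\lambda_q>0$. A lowest-paid owner in $T$ of each good in $q$ gives a team $Q$ with $x\xrightarrow{Q}y$. So the two games have the same vNM stable sets, and Theorem \ref{theo:main} applies.
\end{proof}

\begin{remark}
\label{rem:km}
{\rm In \citet{KM26}, an outcome is a matching together with a division of the surplus inside each of its teams. One outcome dominates another if one of its own teams is weakly better off, with some member strictly better off. Their Theorem 1 says that, if the efficient matching is unique, the efficient and individually rational outcomes form a stable set for this relation. For each population satisfying (a), the cyclic economies contain an open set of surplus functions, and almost all of them have a unique efficient matching. These economies have a stable set in their sense and none in the classical sense. \hfill$\blacksquare$}
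\end{remark}

\section{The structure of a vNM stable set}
\label{sec:structure}

Fix a cyclic economy. For a payoff vector $x$, let $x^s$ be its restriction to $N_s$. We begin with the competitive payoffs. A project remains unprofitable even if one of its workers works for free, as long as the other two earn competitive wages.

\begin{lemma}
\label{lem:core}
The core contains an imputation $c$ such that
\begin{itemize}
\item[(a)] $c(N_s)=v(N_s)$ and $c_w\ge a_s-1/5$, for every sector $s$ and every $w\in W_s$;
\item[(b)] if $y\in\mathbb{R}^N_+$ agrees with $c$ outside one sector, then $y(Q)>V(Q)$ for every project $Q$.
\end{itemize}
\end{lemma}

Now suppose that $\mathcal{V}$ is a vNM stable set. We call the elements of
\[
K_s:=\{x^s:x\in\mathcal{V}\}
\]
the {\bf states} of sector $s$. For vectors $y,z$ on $N_s$, write $y\succeq z$ if every worker gets at least as much, and every firm at most as much, in $y$ as in $z$. We do not know the sets $K_s$, and they may treat identical agents differently. The next proposition gives enough information about them.

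\begin{proposition}
\label{prop:structure}
Suppose $\mathcal{V}$ is a vNM stable set of a cyclic economy.
\begin{itemize}
\item[(a)] Every $y\in K_s$ satisfies $y(N_s)=v(N_s)$ and $y_i\le a_s+1/5$ for all $i\in N_s$.
\item[(b)] If $y^s\in K_s$ for every sector $s$ and no project excludes $y$, then $y\in\mathcal{V}$.
\item[(c)] There are states $\omega^s,\phi^s\in K_s$ with $\omega^s\succeq y\succeq\phi^s$ for all $y\in K_s$. For every $w\in W_s$, we have $\omega^s_w\ge a_s-1/5$ and $\phi^s_w=0$.
\item[(d)] If $w\in W_s$, $0\le t<\omega^s_w$ and $\eta>0$, then some $y\in K_s$ has $t<y_w<t+\eta$.
\end{itemize}
\end{proposition}

Lemma \ref{lem:core} and Proposition \ref{prop:structure} are proved in Appendix \ref{app:omit}. We say that sector $s$ is {\bf at the top} in $y$ if $y^s=\omega^s$, and {\bf cartelized} in $y$ if $y^s=\phi^s$. By (c), these are different states.

Here is how the projects use these states. Suppose wages in $A_k$ and $B_k$ are low and $C_k$ is not at the top. The medium projects of industry $k$ can then offer every firm in $D_k$ its cartel profit, so $D_k$ must be cartelized. The workers of $D_k$ are now cheap, and the large projects cartelize the $A$ and $B$ sectors of the other two industries. This exposes the outcome to the small projects of industry $k+1$. They exclude it exactly when $\mathcal{V}$ contains an outcome of the same kind that starts from industry $k+1$. So $\mathcal{V}$ contains such an outcome for $k$ if and only if it contains none for $k+1$. With three industries, this is impossible.

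\section{Conclusion}
\label{sec:conc}

A vNM stable set of a competitive market has to include cartel outcomes. Its existence therefore depends on technologies that are profitable only at cartel wages, and which have no effect on the competitive equilibrium. Adding agents does not remove this dependence, and neither does perturbing their surpluses.

Our result has limits. It concerns finite populations, and we make no claim about a continuum of agents. It uses projects with three workers, while existence is guaranteed when each firm hires one worker; we have not settled whether two workers suffice for a result like Theorem \ref{theo:main}. Finally, the proof needs a non-empty core. It does not answer the original question of \citet{vNM44}, whether every constant-sum game has a stable set.

{\small
\begin{thebibliography}{99}

\bibitem[Aumann(1985)]{Aumann85}
Aumann, R.~J. (1985): ``What is game theory trying to accomplish?'' in {\em Frontiers of Economics}, ed. by K.~Arrow and S.~Honkapohja, Basil Blackwell.

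\bibitem[Bednay(2014)]{Bednay14}
Bednay, D. (2014): ``Stable sets in one-seller assignment games,'' {\em Annals of Operations Research}, 222, 143--152.

\bibitem[Debreu and Scarf(1963)]{DS63}
Debreu, G. and H.~Scarf (1963): ``A limit theorem on the core of an economy,'' {\em International Economic Review}, 4, 235--246.

\bibitem[Einy et al.(1996)]{EHMS96}
Einy, E., R.~Holzman, D.~Monderer, and B.~Shitovitz (1996): ``Core and stable sets of large games arising in economics,'' {\em Journal of Economic Theory}, 68, 200--211.

\bibitem[Hart(1974)]{Hart74}
Hart, S. (1974): ``Formation of cartels in large markets,'' {\em Journal of Economic Theory}, 7, 453--466.

\bibitem[Karmokar and Mishra(2026)]{KM26}
Karmokar, M. and D.~Mishra (2026): ``von Neumann-Morgenstern stable sets in job matching problems,'' arXiv:2611.00708.

\bibitem[Kelso and Crawford(1982)]{KC82}
Kelso, A.~S. and V.~P. Crawford (1982): ``Job matching, coalition formation, and gross substitutes,'' {\em Econometrica}, 50, 1483--1504.

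\bibitem[Lucas(1969)]{Lucas69}
Lucas, W.~F. (1969): ``The proof that a game may not have a solution,'' {\em Transactions of the American Mathematical Society}, 137, 219--229.

\bibitem[Lucas and Rabie(1982)]{LR82}
Lucas, W.~F. and M.~Rabie (1982): ``Games with no solutions and empty cores,'' {\em Mathematics of Operations Research}, 7, 491--500.

\bibitem[N\'u\~nez and Rafels(2013)]{NR13}
N\'u\~nez, M. and C.~Rafels (2013): ``Von Neumann-Morgenstern solutions in the assignment market,'' {\em Journal of Economic Theory}, 148, 1282--1291.

\bibitem[Shapley(1959)]{Shapley59}
Shapley, L.~S. (1959): ``The solutions of a symmetric market game,'' in {\em Contributions to the Theory of Games IV}, Princeton University Press, 145--162.

\bibitem[Shapley and Shubik(1969)]{SS69}
Shapley, L.~S. and M.~Shubik (1969): ``On market games,'' {\em Journal of Economic Theory}, 1, 9--25.

\bibitem[Shapley and Shubik(1971)]{SS71}
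Shapley, L.~S. and M.~Shubik (1971): ``The assignment game I: The core,'' {\em International Journal of Game Theory}, 1, 111--130.

\bibitem[von Neumann and Morgenstern(1944)]{vNM44}
von Neumann, J. and O.~Morgenstern (1944): {\em Theory of Games and Economic Behavior}, Princeton University Press.

\end{thebibliography}
}

\appendix

\section{Proof of Theorem \ref{theo:main}}
\label{app:main}

The core is non-empty by Lemma \ref{lem:core}. Assume, for a contradiction, that $\mathcal{V}$ is a vNM stable set. We first record what the extreme states imply.

\begin{obs}
\label{obs:extreme}
Let $y^s\in K_s$ for every sector $s$.
\begin{itemize}
\item[(a)] If $s$ is not at the top in $y$, then $y_w<\omega^s_w$ for some $w\in W_s$, and $y_f>\omega^s_f$ for some $f\in F_s$.
\item[(b)] If $s$ is not cartelized in $y$, then $y_f<\phi^s_f$ for some $f\in F_s$.
\item[(c)] A project does not exclude $y$ if the sector of one of its workers is at the top in $y$, or if the sector of its firm is cartelized in $y$.
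\end{itemize}
\end{obs}

\noindent Parts (a) and (b) hold because $\omega^s\succeq y^s\succeq\phi^s$ and the three vectors have the same total. In (c), the project has a member who gets no more in any element of $\mathcal{V}$ than in $y$.

The proof uses one family of vectors for each industry.

\begin{defn}
A vector $y$ with $y^s\in K_s$ for every sector $s$ is a {\bf $k$-profile} if, in $y$,
\begin{itemize}
\item[(i)] for both $j\ne k$, sectors $A_j$ and $B_j$ are cartelized, and sectors $C_j$ and $D_j$ are at the top;
\item[(ii)] $C_k$ is at the top or $D_k$ is cartelized.
\end{itemize}
\end{defn}

The states of $A_k$ and $B_k$ in a $k$-profile are unrestricted.

\begin{lemma}
\label{lem:profile}
A $k$-profile $y$ belongs to $\mathcal{V}$ if and only if no small project of industry $k+1$ excludes it. Whether it belongs to $\mathcal{V}$ depends only on the state $y^{C_k}$. It belongs to $\mathcal{V}$ if $C_k$ is at the top.
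\end{lemma}

\begin{proof}
Observation \ref{obs:extreme}(c) covers all the other projects:
\begin{itemize}
\item A small project of industry $j\ne k+1$ has a worker from $C_{j-1}$. This sector is at the top because $j-1\ne k$.
\item A medium or large project of industry $j\ne k$ has a worker from $C_j$ or $D_j$. Both sectors are at the top.
\item A medium project of industry $k$ has a worker from $C_k$ and a firm from $D_k$. So (ii) applies.
\item A large project of industry $k$ has its firm in $A_j$ or $B_j$ for some $j\ne k$. These sectors are cartelized.
\end{itemize}
The first claim now follows from Proposition \ref{prop:structure}(b) and internal stability. The members of a small project of industry $k+1$ come from $A_{k+1}$, $B_{k+1}$, $C_{k+1}$ and $C_k$. Condition (i) fixes the first three states, which gives the second claim. The member from $C_k$ is a worker, so Observation \ref{obs:extreme}(c) gives the third.
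\end{proof}

Next, we show that cartels spread from one industry to the others.

\begin{lemma}
\label{lem:spread}
Let $x\in\mathcal{V}$. Suppose $C_k$ is not at the top in $x$, and there are workers $\alpha$ in $A_k$ and $\beta$ in $B_k$ with $x_\alpha+x_\beta\le3.2$. Then $A_j$ and $B_j$ are cartelized in $x$ for both $j\ne k$.
\end{lemma}

\begin{proof}
Workers $\alpha$ and $\beta$ get at least $9.8$ when their sectors are at the top. So Proposition \ref{prop:structure}(d) gives states of $A_k$ and $B_k$ that pay $\alpha$ and $\beta$ strictly more than $x$ does, and less than $3.3$ in total. We fix these two states.

\medskip
\noindent{\sc Step 1.} We show that $D_k$ is cartelized in $x$. Let $y$ be the $k$-profile with the two fixed states, with $C_k$ at the top, and with $D_k$ cartelized. By Lemma \ref{lem:profile}, $y\in\mathcal{V}$. By Observation \ref{obs:extreme}(a), some worker $\gamma$ in $C_k$ has $y_\gamma>x_\gamma$. If $D_k$ is not cartelized in $x$, Observation \ref{obs:extreme}(b) gives a firm $f$ in $D_k$ with $y_f>x_f$. The team $Q=\{f,\alpha,\beta,\gamma\}$ is a medium project. By Proposition \ref{prop:structure}(a),
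\[
y(Q)=y_f+(y_\alpha+y_\beta)+y_\gamma<5.2+3.3+1.2<9.8\le V(Q).
\]
Hence $y\xrightarrow{Q}x$, which contradicts internal stability.

\medskip
\noindent{\sc Step 2.} Take a worker $\delta$ in $D_k$. By Step 1, $x_\delta=0$. Proposition \ref{prop:structure}(d) gives a state of $D_k$ in which her payoff lies in $(0,0.1)$. Let $z$ be the $k$-profile with this state of $D_k$, with the two fixed states, and with $C_k$ at the top. By Lemma \ref{lem:profile}, $z\in\mathcal{V}$. Suppose that, for some $j\ne k$, one of $A_j$ and $B_j$ is not cartelized in $x$. It is cartelized in $z$, so one of its firms $f$ has $z_f>x_f$. The team $Q=\{f,\alpha,\beta,\delta\}$ is a large project, and
\[
z(Q)=z_f+(z_\alpha+z_\beta)+z_\delta<10.2+3.3+0.1<13.8\le V(Q).
\]
Hence $z\xrightarrow{Q}x$, which again contradicts internal stability.
\end{proof}

\noindent{\bf Proof of Theorem \ref{theo:main}.} Call industry $k$ {\bf active} if $\mathcal{V}$ contains a $k$-profile in which $C_k$ is not at the top. Fix $k$ and let $\ell:=k+1$. We show that exactly one of $k$ and $\ell$ is active.

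\medskip
\noindent{\sc Step 1: They are not both active.} Suppose they are. Let $y\in\mathcal{V}$ be a $k$-profile in which $C_k$ is not at the top. Let $z\in\mathcal{V}$ be an $\ell$-profile in which $C_\ell$ is not at the top. Pick workers $\alpha$ in $A_\ell$ and $\beta$ in $B_\ell$. These sectors are cartelized in $y$, so $y_\alpha=y_\beta=0$. By Lemma \ref{lem:profile}, we can change the states of $A_\ell$ and $B_\ell$ in $z$ without leaving $\mathcal{V}$. So, by Proposition \ref{prop:structure}(d), we may assume that $z_\alpha,z_\beta\in(0,0.1)$.

Sector $C_k$ is at the top in $z$ but not in $y$. So one of its workers $\gamma$ has $z_\gamma>y_\gamma$. Sector $C_\ell$ is at the top in $y$ but not in $z$. So one of its firms $f$ has $z_f>y_f$. The team $Q=\{f,\alpha,\beta,\gamma\}$ is a small project of industry $\ell$, and
\[
z(Q)=z_f+(z_\alpha+z_\beta)+z_\gamma<1.2+0.2+1.2<2.8\le V(Q).
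\]
Hence $z\xrightarrow{Q}y$, which contradicts internal stability.

\medskip
\noindent{\sc Step 2: One of them is active.} Suppose $k$ is not active. Take a $k$-profile $y$ in which $C_k$ and $D_k$ are both cartelized. Then $y\notin\mathcal{V}$. By Lemma \ref{lem:profile}, there are $x\in\mathcal{V}$ and a small project $Q$ of industry $\ell$ with $x\xrightarrow{Q}y$. Let $f$ be the firm of $Q$, and let $\alpha$ and $\beta$ be its workers from $A_\ell$ and $B_\ell$. Then
\[
x_\alpha>0\qquad\text{and}\qquad x_\alpha+x_\beta\le V(Q)\le3.2.
\]
Sector $C_\ell$ is at the top in $y$ and $x_f>y_f$, so $C_\ell$ is not at the top in $x$. By Lemma \ref{lem:spread}, sectors $A_{\ell+1}$ and $B_{\ell+1}$ are cartelized in $x$.

We claim that $C_{\ell+1}$ is at the top in $x$. If not, Lemma \ref{lem:spread} also applies to industry $\ell+1$, because the workers of $A_{\ell+1}$ and $B_{\ell+1}$ get zero in $x$. It shows that $A_\ell$ is cartelized in $x$, which contradicts $x_\alpha>0$.

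Now let $z$ be an $\ell$-profile with $z^{C_\ell}=x^{C_\ell}$ and with $D_\ell$ cartelized. By the last two paragraphs, $z$ agrees with $x$ on $A_{\ell+1}$, $B_{\ell+1}$, $C_{\ell+1}$ and $C_\ell$. These sectors contain every small project of industry $\ell+1$. No such project excludes $x$, so none excludes $z$. By Lemma \ref{lem:profile}, $z\in\mathcal{V}$. Since $C_\ell$ is not at the top in $z$, industry $\ell$ is active.

\medskip
\noindent{\sc Step 3.} Each of the pairs $\{1,2\}$, $\{2,3\}$ and $\{3,1\}$ contains exactly one active industry. Summing over the pairs, twice the number of active industries equals $3$. This contradiction shows that no vNM stable set exists. \hfill$\blacksquare$

\section{Omitted Proofs}
\label{app:omit}

\noindent{\bf Proof of Lemma \ref{lem:core}.} We use the following theorem of \citet{SS71}. In a finite one-to-one market with non-negative surpluses, there is a non-negative payoff vector that gives every firm-worker pair at least its surplus, and whose total is the largest surplus of a matching.

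The only teams inside $N_s$ with positive surplus are jobs. So the theorem gives $c^s\in\mathbb{R}^{N_s}_+$ with total $v(N_s)$ that pays every job of sector $s$ at least its surplus. We may assume that some firm gets zero in $c^s$. If $|F_s|>|W_s|$, an optimal matching of the sector leaves a firm unmatched, and its jobs use up the whole of $v(N_s)$. If $|F_s|=|W_s|$, subtract the smallest payoff of a firm from every firm and add it to every worker. This changes neither the total nor the payoff of any job. Every worker forms a job with the firm that gets zero, so $c^s_w\ge a_s-1/5$ for all $w\in W_s$. Let $c$ be the vector with these restrictions. It satisfies (a).

Let $y\ge0$ agree with $c$ outside one sector. The three workers of a project come from three different sectors, so at least two of them get their payoffs in $c$. For a small or medium project $Q$, this gives
\[
y(Q)\ge9.8+0.8>10.2\ge V(Q).
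\]
For a large project $Q$, it gives
\[
y(Q)\ge9.8+4.8>14.2\ge V(Q).
\]
This proves (b).

Taking $y=c$, we see that $c(Q)\ge V(Q)$ for every team $Q$. Hence $c(T)\ge v(T)$ for all $T\subseteq N$. Also, $c(N)=\sum_sv(N_s)\le v(N)$. So $c$ is in the core. \hfill$\blacksquare$

\bigskip

\noindent{\bf Proof of Proposition \ref{prop:structure}.} Let $U$ be the set of vectors in $\mathbb{R}^N_+$ that no team excludes. Then $\mathcal{V}$ is the set of imputations in $U$. Let $U_s$ be the set of vectors in $\mathbb{R}^{N_s}_+$ that no job of sector $s$ excludes. Each $x\in\mathcal{V}$ and each job exclude a relatively open set, so $U_s$ is closed.

\medskip
\noindent{\sc Step 1: Every $y\in U$ has $y(N)\ge v(N)$.} If not, add the same positive amount to all coordinates of $y$ to obtain an imputation $y'$. A team that excludes $y'$ also excludes $y$. So $y'\in U$, and hence $y'\in\mathcal{V}$. But $y'$ dominates $y$ via $N$. By Observation \ref{obs:team}, some team excludes $y$, a contradiction.

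\medskip
\noindent{\sc Step 2: Splitting by sectors.} Take $y\in U_s$, and extend it to $N$ by using $c$ in the other sectors. No job of another sector excludes the extension, because $c$ is in the core. No project excludes it, by Lemma \ref{lem:core}(b). The remaining teams outside the jobs of sector $s$ have no positive surplus. So the extension lies in $U$. Step 1 and Lemma \ref{lem:core}(a) give
\begin{equation}
\label{eq:lower}
y(N_s)\ge v(N_s)\qquad\forall~y\in U_s.
\end{equation}
If equality holds, the extension is an imputation in $U$, and so $y\in K_s$.

Conversely, let $x\in\mathcal{V}$. Then $x^s\in U_s$ for every $s$. Since $\sum_sx(N_s)=v(N)=\sum_sv(N_s)$, inequality (\ref{eq:lower}) holds with equality for every $x^s$. Therefore
\begin{equation}
\label{eq:K}
K_s=\{y\in U_s:y(N_s)=v(N_s)\}.
\end{equation}
In particular, $K_s$ is compact and contains $c^s$.

\medskip
\noindent{\sc Step 3: Parts (a) and (b).} The first claim of (a) is in (\ref{eq:K}). Suppose $y\in K_s$ has $y_i>a_s+1/5$, and lower this coordinate to $a_s+1/5$. Every job that contains $i$ still gets at least its surplus, and the other jobs are unaffected. So the new vector is in $U_s$, which contradicts (\ref{eq:lower}). This proves (a). A vector as in (b) is an imputation that no job excludes, by (\ref{eq:K}). No project excludes it either, so it is in $\mathcal{V}$.

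\medskip
\noindent{\sc Step 4: $K_s$ is a lattice.} For $y,z\in K_s$, let $y\wedge z$ give each worker the smaller, and each firm the larger, of the two payoffs. Define $y\vee z$ the other way around. Suppose a job $\{f,w\}$ excludes $y\wedge z$. Then it also excludes whichever of $y$ and $z$ pays $w$ less, which is impossible. So $y\wedge z\in U_s$, and likewise $y\vee z\in U_s$. The totals of these two vectors add up to $2v(N_s)$. By (\ref{eq:lower}) and (\ref{eq:K}), both are in $K_s$.

Every non-empty compact set $L\subseteq K_s$ that is closed under $\wedge$ has a least element for $\succeq$. Indeed, let $z$ minimize $z(W_s)-z(F_s)$ on $L$. For any $y\in L$, minimality forces $y\wedge z=z$, that is, $y\succeq z$. In particular, $K_s$ has a least element $\phi^s$. In the same way, it has a greatest element $\omega^s$. Since $\omega^s\succeq c^s$, we have $\omega^s_w\ge a_s-1/5$ for all $w\in W_s$.

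\medskip
\noindent{\sc Step 5: Parts (c) and (d).} Fix $w\in W_s$ and $t\ge0$. Let $L\subseteq K_s$ be non-empty, compact and closed under $\wedge$, and suppose it contains every $y\in K_s$ with $y_w>t$. We claim that its least element $z$ satisfies $z_w\le t$.

Suppose $z_w>t$. Let $z'$ be obtained from $z$ by lowering the payoff of $w$ to $t$. By (\ref{eq:lower}), $z'\notin U_s$. As $z\in U_s$, a job that excludes $z'$ must contain $w$. So there are $x\in\mathcal{V}$ and $f\in F_s$ with $x_w>t$ and $x_f>z_f$. The first inequality gives $x^s\in L$. Then $x^s\succeq z$, and so $x_f\le z_f$. This contradiction proves the claim.

Taking $L=K_s$ and $t=0$ gives $\phi^s_w=0$, which completes (c). For (d), let $L$ be the closure of $\{y\in K_s:y_w>t\}$. It contains $\omega^s$, and it is closed under $\wedge$ because $\wedge$ is continuous. By the claim, some point of $L$ pays $w$ at most $t$. This point is a limit of states that pay her more than $t$. One of those states has $t<y_w<t+\eta$. \hfill$\blacksquare$

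\end{document}
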